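\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}^*}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}

\title[Full dimensional tori for NLW: a short proof]{A short proof of the
existence of full dimensional invariant tori for the 1-dimensional nonlinear
wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the theorem of Cong and Yuan on
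linearly stable full dimensional tori, with subexponentially decaying actions,
for the 1-dimensional cubic wave equation with external parameters. The torus
and a Floquet frame along it are computed as power series in one auxiliary
variable, by a Newton scheme that doubles the number of exact coefficients.
We also correct the range of the parameters in the original statement.
\end{abstract}

\maketitle

\section{Introduction and main result}

We study the nonlinear wave equation (NLW)
\begin{equation}\label{nlw}
u_{tt}=u_{xx}-V*u-u^3,\qquad u(t,0)=u(t,\pi)=0 .
\end{equation}
Write $u=\sum_{n\in\N}u_n\phi_n$, where $\phi_n=\sqrt{2/\pi}\,\sin nx$ and
$\N=\{1,2,\dots\}$. The operator $V*$ multiplies $u_n$ by a real parameter
$V_n$. The linear frequencies, complex coordinates and actions are
\[
\lambda_n=\sqrt{n^2+V_n},\qquad
z_n=\frac{\lambda_nu_n+\ii\dot u_n}{\sqrt{2\lambda_n}},\qquad I_n=|z_n|^2 .
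\]
For $r>0$ and $0<\theta<1$, the phase space $G^{r,\theta}$ consists of the
sequences $z$ with $\sup_n|z_n|e^{rn^\theta}<\infty$. The torus
$\mathbb T^{\N}$ carries the supremum distance, so it is a manifold modelled
on $\ell^\infty$.

The letter $\ell$ denotes a finitely supported integer sequence
$(\ell_n)_{n\in\N}$, and $|\ell|=\sum_n|\ell_n|$. We write
$n_1^*\ge n_2^*\ge\cdots$ for the list in which each $n$ appears $|\ell_n|$
times. The following conditions are those of \cite{CY}.

\begin{defn}
Let $0<\gamma<1$. A sequence $\omega$ with $\omega_n\in[0,1/n]$ is
\emph{nonresonant} if, for all $\ell\ne0$,
\begin{equation}\label{nr1}
\dist(\omega\cdot\ell,\Z)\ge\gamma\prod_{n}(1+\ell_n^2n^5)^{-1},
\end{equation}
and if, whenever $|\ell|\ge3$ and $n_3^*<n_2^*$,
\begin{equation}\label{nr2}
\dist(\omega\cdot\ell,\Z)\ge\frac{\gamma^3}{16}
\prod_{n\ne n_1^*,n_2^*}(1+\ell_n^2n^6)^{-4}.
\end{equation}
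\end{defn}

Put $\Omega_n=n+\omega_n$ and $V_n^0=\Omega_n^2-n^2=2n\omega_n+\omega_n^2$.
Thus $V^0$ is the multiplier whose linear frequencies are $\Omega_n$.

\begin{thm}\label{main}
Let $r>0$, $0<\theta<1$, and let $\omega$ be nonresonant. There are
$\epsilon_0,C>0$, depending only on $r,\theta,\gamma$, such that for
$0<\epsilon<\epsilon_0$ there is a multiplier $V$ with
\begin{equation}\label{Vrange}
C^{-1}\epsilon^2\le V_n^0-V_n\le C\epsilon^2\qquad(n\in\N)
\end{equation}
for which \eqref{nlw} has an invariant torus $\mathcal E$. This torus is the
image of a real analytic embedding $\mathbb T^{\N}\to G^{r,\theta}$ and has
the following properties.
\begin{enumerate}
\item On $\mathcal E$ one has
$\frac14\epsilon^2e^{-2rn^\theta}\le I_n\le4\epsilon^2e^{-2rn^\theta}$
for all $n$.
\item The flow on $\mathcal E$ is $\varphi\mapsto\varphi+\Omega t$, and
$\bar z_n$ turns with mean angular velocity $\Omega_n=n+\omega_n$.
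\item $\mathcal E$ is linearly stable. More precisely, a linear change of
variables, which depends on the point of $\mathcal E$ and is uniformly bounded
together with its inverse, turns the variational equation into
\[
\dot J=0,\qquad\dot\vartheta=TJ\qquad(J,\vartheta\in\ell^\infty).
\]
Here $T$ is a constant bounded operator and $\{J=0\}$ is the tangent space of
$\mathcal E$.
\end{enumerate}
In particular, $V_n\in[0,1]$ for all $n$ and all small $\epsilon$ if
\begin{equation}\label{window}
\inf_nV_n^0>0\qquad\text{and}\qquad\sup_nV_n^0\le1 .
\end{equation}
\end{thm}

\begin{rem}\label{rem:V}
The statement in \cite{CY} asserts $V_n\in[0,1]$ for every nonresonant
$\omega$. This needs a correction: $V_1\le1$ gives $\lambda_1\le\sqrt2$,
whereas $\Omega_1$ may be close to $2$. By Lemma~\ref{shift} below, any
$V\in[0,1]^{\N}$ admitting a torus with properties (1) and (2) must satisfy
\eqref{Vrange}. So the assertion about $[0,1]$ holds for all small $\epsilon$
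if and only if \eqref{window} does. Theorem~\ref{main} therefore contains the
printed statement in every case in which it is true. In the other cases it
gives the same torus with $V_n\in[-C\epsilon^2,3]$.
\end{rem}

\begin{rem}
In \cite{CY}, linear stability is deduced from a normal form of order two
around the torus. Property (3) is the linearization of such a normal form,
with the twist reduced to a constant. We obtain it without constructing a
nonlinear normalizing map.
\end{rem}

Finite dimensional tori for NLW have been studied since the work of Kuksin
\cite{K87} and Wayne \cite{W}; see also \cite{P96}. Almost periodic solutions
of wave and Schr\"odinger (NLS) equations were constructed by Bourgain
\cite{B96} and P\"oschel \cite{P02}, by exciting the modes successively. This
forces very fast decay of the actions, and Kuksin \cite[Problem~7.1]{K04}
asked about polynomial decay. Bourgain \cite{B05} handled all the modes of NLS
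simultaneously and reached $\theta=1/2$. The range $0<\theta<1$ is treated in
\cite{CLSY}, and still slower decay in \cite{C}. Cong and Yuan \cite{CY}
carried the method over to NLW, for which they introduced condition
\eqref{nr2}. See \cite{CLW} for the Klein--Gordon equation, \cite{BP} for NLS
without external parameters, and \cite{TL} for an obstruction at polynomial
decay.

The proofs in \cite{B05,CLSY,CY} compose infinitely many symplectic maps. At
each step they split the Hamiltonian according to its order of vanishing on
the torus, estimate Poisson brackets, and readjust $V$ by an inverse function
theorem. For NLS there are two other approaches. Biasco, Massetti and Procesi
\cite{BMP} organize the symplectic iteration around a counterterm theorem.
Corsi, Gentile and Procesi \cite{CGP} construct the solution as a series,
which they control by renormalization group methods.

The proof below uses no symplectic maps, no dependence on parameters and no
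tree expansions. It only multiplies and truncates power series. The unknowns
are the embedding, the multiplier, a frame along the torus, and the constant
matrix $T$ to which the frame reduces the variational equation. There are
three ingredients.
\begin{itemize}
\item We multiply each cubic monomial by a power of a formal variable $\tau$.
The exponent measures by how much the input modes outweigh the output mode.
All divisors at order $\tau^k$ are then at least $\exp(-Ck^\beta)$, with
$\beta<1$.
\item Reversibility and invariance under translation of the angles give
$T^2=0$, exactly, at every stage. Each homological equation is therefore
solved by a formula with at most three terms.
\item If the equations hold modulo $\tau^m$, the error is the tail of a
bounded power series. A slight decrease of the radius makes it small enough to
absorb the divisors, so no error estimate is carried from one step to the
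next.
\end{itemize}

Several of the underlying ideas are known. The weights and the concavity
argument come from \cite{B05,CLSY}, and the case distinction in
Lemma~\ref{div} follows \cite{CY}. Counterterms go back to Moser \cite{M} and
are used in this setting in \cite{BMP,CGP}. Doubling the degree under a
summability condition on the divisors is Bruno's scheme \cite{Br}; see
\cite{PS} for linearization in infinitely many variables. Newton's method for
an embedding and an adapted frame is the parameterization method
\cite{LGJV,HL}, and it is applied to power series in \cite{CCL,BL}. What we
add is a setting, Definition~\ref{class}, in which these ideas can be combined
for a full dimensional torus of a PDE. No result of these papers is used in
the proof.

\section{The KAM theorem}

\subsection{Notation, norms and statement}

The indices $a,b,c,d$ range over $\Z\setminus\{0\}$. Let $e_n$ be the unit
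sequences. We extend $e_n$, $\Omega_n$ and $\varphi_n$ to negative indices as
odd functions of $n$, and put
\[
\zeta^\ell=e^{\ii\ell\cdot\varphi},\qquad w_a=|\Omega_a|^\theta,\qquad
[\ell]=\sum_{n\in\N}|\ell_n|w_n .
\]
The sequence $w_n$ is nondecreasing, and $n^\theta\le w_n\le n^\theta+1$.
Nonresonance enters only through the next lemma, which is proved in
Section~\ref{sec:tech}.

\begin{lem}\label{div}
There are $\beta\in(0,1)$ and $C_0>0$, depending only on $\theta,\gamma$, with
the following property. If $\ell\ne0$ and $[\ell+e_a]\le w_a+k$ for some $a$
and some $k\ge1$, then
\[
|\Omega\cdot\ell|\ge\Gamma(k)^{-1},\qquad\text{where }\
\Gamma(k)=\exp(C_0k^\beta).
\]
\end{lem}

We work with formal series $\sum_{k\ge0}\sum_\ell f_{k\ell}\tau^k\zeta^\ell$
with \emph{real} coefficients.

\begin{defn}\label{class}
A \emph{vector} is a family $h=(h_a)$ of such series in which
$\tau^k\zeta^\ell$ occurs in $h_a$ only if
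\begin{equation}\label{vec}
[\ell+e_a]\le w_a+k .
\end{equation}
A \emph{matrix} is a family $B=(B_{ab})$ in which $\tau^k\zeta^\ell$ occurs in
$B_{ab}$ only if
\begin{equation}\label{mat}
[\ell+e_a-e_b]\le w_a-w_b+k .
\end{equation}
For $\rho\ge1$ we set
\[
\|h\|_\rho=\sup_a\sum_{k,\ell}|h_{a,k\ell}|\rho^ke^{|\ell|},\qquad
\|B\|_\rho=\sup_a\sum_{b,k,\ell}|B_{ab,k\ell}|\rho^ke^{|\ell|}.
\]
\end{defn}

For fixed $a$ and $k$, these conditions allow only finitely many $\ell$ and
$b$. Hence products are defined by finite sums at each order. By the triangle
inequality for $[\,\cdot\,]$, matrices form an algebra acting on vectors, and
\eqref{mat} implies \eqref{vec}. The norms are submultiplicative. A matrix
equal to $\Id$ modulo $\tau$ is inverted by its Neumann series.

We write $\av f$ for the part of $f$ with $\ell=0$, and call $f$
\emph{constant} if $f=\av f$; it may still depend on $\tau$. Constant vectors
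also act as diagonal matrices, and $\one$ is the vector with all entries $1$.
A vector or matrix is \emph{even} if the substitution
$(a,b,\ell)\mapsto(-a,-b,-\ell)$ preserves its coefficients, and \emph{odd} if
it changes their sign. Parity is multiplicative. The derivation
\[
\D=-\ii\,\Omega\cdot\partial_\varphi,\qquad
\D\zeta^\ell=(\Omega\cdot\ell)\zeta^\ell,
\]
reverses parity, and is invertible on vectors and matrices with $\av f=0$.

Let $\Pi_m$ retain the terms of degree less than $m$ in $\tau$, and let
$\Pi_m^\perp$ retain the others. For $\rho'\le\rho$ we have
\begin{equation}\label{basic}
\|\Pi_m^\perp f\|_{\rho'}\le(\rho'/\rho)^m\|f\|_\rho,\qquad
\|\D^{-1}\Pi_mf\|_\rho\le\Gamma(m)\|f\|_\rho\quad\text{if }\av f=0 .
\end{equation}
The second inequality is Lemma~\ref{div}.

Consider the system
\begin{equation}\label{sys}
-\ii\dot y_a=\Omega_ay_a+\mu_a(y_a+y_{-a})+\sum_{b,c,d}g_{abcd}\,y_by_cy_d .
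\end{equation}
The odd sequence $\mu$ is an unknown. The coefficients $g_{abcd}$ are real,
symmetric in $b,c,d$, and satisfy $g_{-a,-b,-c,-d}=-g_{abcd}$. Let
$\kappa=\kappa_{abcd}$ be the least positive integer with
\[
\kappa\ge w_b+w_c+w_d-w_a .
\]
We assume that, for some $R>1$ and $\eta>0$,
\begin{equation}\label{small}
\sup_a\sum_{b,c,d}|g_{abcd}|R^{\kappa}\le\eta^2 .
\end{equation}

Replace $g_{abcd}$ by $g_{abcd}\tau^\kappa$, and substitute
$y_a=e^{\ii\varphi_a}K_a(\varphi)$ with $\dot\varphi=\Omega$. Then \eqref{sys}
becomes $\D K=F(K,\mu)$, where
\begin{gather*}
F(K,\mu)=\mu QK+X(K),\qquad (QK)_a=K_a+\zeta^{-2e_a}K_{-a},\\
X(K)_a=\sum_{b,c,d}g_{abcd}\,\tau^\kappa\zeta^{e_b+e_c+e_d-e_a}K_bK_cK_d .
\end{gather*}
The derivative of $F$ with respect to $K$ is $A(K,\mu)=\mu Q+X'(K)$, with
\[
X'(K)_{ab}=3\sum_{c,d}g_{abcd}\,\tau^\kappa\zeta^{e_b+e_c+e_d-e_a}K_cK_d .
\]
Here $Q$ is an even matrix of norm $1+e^2$. If $K$ is a vector, the choice of
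$\kappa$ and the triangle inequality show that $X(K)$ is a vector and $X'(K)$
is a matrix. If $K$ is even and $\mu$ is odd, then $F$ and $A$ are odd. For
$\rho\le R$, condition \eqref{small} shows that on the ball $\|K\|_\rho\le2$
the maps $X$ and $X'$ are bounded and Lipschitz, with constants at most an
absolute multiple of $\eta^2$.

A \emph{quadruple} $U=(K,\mu,M,T)$ consists of an even vector $K$, an odd
constant vector $\mu$, an even matrix $M$ and an odd constant matrix $T$, such
that $U$ equals $U_0=(\one,0,\Id,0)$ modulo $\tau$. Norms of four-tuples are
sums of the four norms.

\begin{thm}\label{kam}
There are $\eta_0,C_*>0$, depending only on $R,\theta,\gamma$, such that if
\eqref{small} holds with $\eta\le\eta_0$, then there is a quadruple $U$ with
$\|U-U_0\|_1\le C_*\eta^2$ and
\begin{equation}\label{eqs}
\D K=F(K,\mu),\qquad \D M=A(K,\mu)M-MT .
\end{equation}
Moreover $T$ annihilates all odd constant vectors, and $T^2=0$.
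\end{thm}

\subsection{Approximate solutions}

A \emph{solution of order $m$} is a quadruple that is a polynomial in $\tau$
of degree less than $m$ and satisfies \eqref{eqs} modulo $\tau^m$. Since
$\kappa\ge1$, the quadruple $U_0$ is a solution of order $1$.

\begin{lem}\label{nil}
For a solution of order $m$, the matrix $T$ annihilates all odd constant
vectors, and $T^2=0$.
\end{lem}

\begin{proof}
Let $v$ be an odd real sequence. Define the derivation $\partial_v$ by
$\partial_v\zeta^\ell=(\sum_{n\ge1}v_n\ell_n)\zeta^\ell$, and put
$Y_vh=\partial_vh+vh$. Then
$\zeta^{e_a}(Y_vh)_a=\partial_v(\zeta^{e_a}h_a)$. At each order,
$\zeta^{e_a}F_a$ is a polynomial in the quantities $\zeta^{e_b}K_b$, with
coefficients independent of $\varphi$. The chain rule therefore gives
$Y_vF(K,\mu)=A(K,\mu)Y_vK$. As $Y_v$ commutes with $\D$, the two equations
\eqref{eqs} imply
\begin{equation}\label{pv}
\D p_v\equiv Tp_v\pmod{\tau^m},\qquad\text{where }\ p_v=M^{-1}Y_vK .
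\end{equation}
The vector $p_v$ is odd and equals $v$ modulo $\tau$. Averaging \eqref{pv}
gives $T\av{p_v}\equiv0$ modulo $\tau^m$.

Write $T=\sum_{j<m}T_j\tau^j$. If $T_0,\dots,T_{j-1}$ annihilate all odd
sequences, then the coefficient of $\tau^j$ in $T\av{p_v}$ is $T_jv$, so
$T_jv=0$. The first claim follows by induction. Being odd, $T$ maps even
constant vectors to odd ones. Hence $T^2$ annihilates both kinds, and $T^2=0$.
\end{proof}

\subsection{Derivation of the homological equations}

Let $U$ be a solution of order $m$, and write $A=A(K,\mu)$. We look for a
solution of order $2m$ of the form
\[
U_+=(K_+,\mu_+,M_+,T_+)=U+\Pi_{2m}(Mh,\ \nu,\ MH,\ S).
\]
The corrections $h,\nu,H,S$ are to be divisible by $\tau^m$. The vector $h$
and the matrix $H$ are to be even, and $\nu$, $S$ odd and constant. With
$A_+=A(K_+,\mu_+)$, the errors
\[
E=F(K,\mu)-\D K,\qquad E'=A_+M-MT-\D M
\]
are odd and divisible by $\tau^m$. Modulo $\tau^{2m}$, any product of two
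terms divisible by $\tau^m$ vanishes. Expanding, we get
\begin{align*}
\D K_+-F(K_+,\mu_+)&\equiv M(\D h-Th)-\nu QK-E,\\
\D M_+-A_+M_++M_+T_+&\equiv M(\D H-\ad_TH+S)-E',
\end{align*}
where $\ad_TH=TH-HT$. So $U_+$ is a solution of order $2m$ provided that
\begin{align}
(\D-T)h&=W,& W&:=M^{-1}(E+\nu QK),\label{hom1}\\
(\D-\ad_T)H&=W'-S,& W'&:=M^{-1}E'.\label{hom2}
\end{align}

\subsection{Solution of the homological equations}

On constant vectors define $\Lambda\nu=\av{M^{-1}\nu QK}$. Since
$\av{\nu Q\one}=\nu$, the operator $1-\Lambda$ raises the order in $\tau$. It
also preserves parity. Take
\[
\nu=-\sum_{j\ge0}(1-\Lambda)^j\av{M^{-1}E},
\]
so that $\av W=0$. The constant matrix $T$ commutes with $\D$. By
Lemma~\ref{nil}, $T^2=0$, and hence $\ad_T^3=0$. Therefore \eqref{hom1} is
solved by
\begin{equation}\label{sol1}
h=\D^{-1}W+\D^{-2}TW .
\end{equation}
Now $K_+$, $\mu_+$ and $W'$ are determined, and \eqref{hom2} is solved by
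\begin{equation}\label{sol2}
S=\av{W'},\qquad H=\sum_{j=0}^2\D^{-j-1}\ad_T^j(W'-S).
\end{equation}
All four corrections are divisible by $\tau^m$ and have the required parities.
This defines $U_+$.

\begin{lem}\label{step}
There is an absolute constant $C_1$ with the following property. Let
$1\le\rho'<\rho\le R$ and $\delta=C_1\Gamma(2m)^5(\rho'/\rho)^m$. If
\[
\|U-U_0\|_\rho\le\eta\le\min(C_1^{-1},\delta^{-1}),
\]
then $\|U_+-U\|_{\rho'}\le\delta\eta^2$.
\end{lem}

\begin{proof}
Write $q=(\rho'/\rho)^m$ and $\Gamma=\Gamma(2m)$. Norms are taken at $\rho'$,
and $\lesssim$ hides absolute constants that do not depend on $C_1$. For $C_1$
large we have $\|M^{-1}-\Id\|\lesssim\eta$, and the operator $1-\Lambda$ has
norm at most $1/2$.

The error $E$ is divisible by $\tau^m$, while $\D K$ and $\mu Q\one$ have
degree less than $m$. Hence
\[
E=\Pi_m^\perp\big(\mu Q(K-\one)+X(K)\big).
\]
The expression in parentheses has norm $\lesssim\eta^2$ at $\rho$. By
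\eqref{basic}, $\|E\|\lesssim q\eta^2$, and so
$\|\nu\|+\|W\|\lesssim q\eta^2$. Then \eqref{sol1} and \eqref{basic} give
\[
\|K_+-K\|+\|\mu_+-\mu\|\lesssim\Gamma^2q\eta^2 .
\]
For $C_1$ large the left side is at most $\delta\eta^2\le\eta$. Thus
$\|K_+\|\le2$, and $\|A_+-A\|\lesssim\Gamma^2q\eta^2$.

In the same way, since $\D M$, $\mu Q$ and $T$ have degree less than $m$,
\[
E'=(A_+-A)M+\Pi_m^\perp\big(\mu Q(M-\Id)+X'(K)M-(M-\Id)T\big).
\]
Hence $\|W'\|\lesssim\Gamma^2q\eta^2$. By \eqref{sol2} and \eqref{basic},
$\|M_+-M\|+\|T_+-T\|\lesssim\Gamma^5q\eta^2$.
\end{proof}

\subsection{Iteration and convergence}

\begin{proof}[Proof of Theorem~\ref{kam}]
Starting from $U_0$, define $U_{j+1}=(U_j)_+$. Then $U_j$ is a solution of
order $2^j$. Let $\sigma=(1-\beta)/2$ and $\rho_j=R^{2^{-\sigma j}}$, so that
$\rho_j$ decreases from $R$ to $1$. For $m=2^j$, $\rho=\rho_j$ and
$\rho'=\rho_{j+1}$, the number $\delta$ of Lemma~\ref{step} is
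\[
\delta_j=C_1\exp\Big(5C_0\,2^{\beta(j+1)}
-(1-2^{-\sigma})\,2^{(1-\sigma)j}\log R\Big).
\]
Since $1-\sigma>\beta$, the sum $C_*=\sum_j\delta_j$ is finite. Let
$\eta_0=\min(C_1^{-1},C_*^{-1})$. By induction, Lemma~\ref{step} gives
\[
\|U_j-U_0\|_{\rho_j}\le(\delta_0+\dots+\delta_{j-1})\eta^2
\le C_*\eta^2\le\eta .
\]
As $U_{j+1}\equiv U_j$ modulo $\tau^{2^j}$, the $U_j$ are the truncations of
one quadruple $U$. It satisfies \eqref{eqs} and $\|U-U_0\|_1\le C_*\eta^2$.
The claims about $T$ follow from Lemma~\ref{nil}.
\end{proof}

\section{Application to the wave equation}

From now on, constants may depend on $r,\theta,\gamma$. We shall use the
inequality
\begin{equation}\label{conc}
(s_1+\dots+s_p)^\theta\le s_1^\theta+\theta\sum_{i\ge2}s_i^\theta
\qquad(s_1\ge\dots\ge s_p>0).
\end{equation}
Indeed, by concavity the left side is at most
$s_1^\theta+\theta s_1^{\theta-1}\sum_{i\ge2}s_i$, and
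$s_1^{\theta-1}\le s_i^{\theta-1}$.

For $n=|a|$ put
\begin{equation}\label{ydef}
\alpha_a=\epsilon\sqrt{2/\Omega_n}\;e^{-rn^\theta},\qquad
y_a=\frac{u_n-\ii\dot u_n/\Omega_a}{\alpha_a}.
\end{equation}
Then $u_n=\alpha_n(y_n+y_{-n})/2$, and $u$ is real exactly when
$y_{-a}=\bar y_a$. Differentiating \eqref{ydef}, we see that \eqref{nlw} is
the system \eqref{sys} with
\[
\mu_a=\frac{V_n-V_n^0}{2\Omega_a},\qquad
g_{abcd}=\frac{\alpha_b\alpha_c\alpha_d}{8\,\Omega_a\alpha_a}
\int_0^\pi\phi_{|a|}\phi_{|b|}\phi_{|c|}\phi_{|d|}\,dx .
\]
These coefficients have the required symmetries.

\begin{lem}\label{coef}
With $R=e^{r/2}$, one has
$\sum_{b,c,d}|g_{abcd}|R^\kappa\le C\epsilon^2/|a|$ for every $a$.
\end{lem}

\begin{proof}
By symmetry it suffices to take $a>0$ and to sum over $b\ge c\ge d>0$. The
integral is bounded, and it vanishes unless $a=\pm b\pm c\pm d$. For given
$a,c,d$ this leaves at most four values of $b$, and for these
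$a\le b+c+d\le3b$. By \eqref{conc},
\[
\Delta:=b^\theta+c^\theta+d^\theta-a^\theta\ge(1-\theta)(c^\theta+d^\theta).
\]
Moreover $|g_{abcd}|\le C\epsilon^2a^{-1}e^{-r\Delta}$ and
$\kappa\le\Delta+4$. The sum is therefore at most
$C\epsilon^2a^{-1}\sum_{c,d\ge1}e^{-r(1-\theta)(c^\theta+d^\theta)/2}$, and
this series converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{coef}, Theorem~\ref{kam} applies with $\eta=C\epsilon$. Set
$\tau=1$ in its solution. The series for $K$, $M$ and $M^{-1}$ converge
absolutely and define bounded analytic maps on the strip
$\sup_n|\operatorname{Im}\varphi_n|<1$. By \eqref{eqs}, the series for $\D K$
and $\D M$ converge absolutely as well. Since $K$ and $M$ are even with real
coefficients, $K_{-a}=\overline{K_a}$ and $M_{-a,-b}=\overline{M_{ab}}$ for
real $\varphi$.

\emph{The torus.} Define $V_n=V_n^0+2\Omega_n\mu_n$. For every
$\varphi^0\in\mathbb T^{\N}$, the formula
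\[
y_a=e^{\ii\varphi_a}K_a(\varphi),\qquad\varphi=\varphi^0+\Omega t,
\]
gives a real solution of \eqref{nlw}. The map $\varphi\mapsto y\in\ell^\infty$
differs from the standard embedding $\varphi\mapsto(e^{\ii\varphi_a})_a$ by a
map whose size and derivative are $O(\epsilon^2)$, because the norm contains
the weight $e^{|\ell|}\ge|\ell|$. It is therefore a bi-Lipschitz analytic
embedding. Next, $\lambda_n^2/\Omega_n^2=1+2\mu_n/\Omega_n=1+O(\epsilon^2)$
and
\[
\bar z_n=\epsilon e^{-rn^\theta}\Big(\sqrt{\lambda_n/\Omega_n}\,
\operatorname{Re}y_n+\ii\sqrt{\Omega_n/\lambda_n}\,\operatorname{Im}y_n\Big).
\]
So $y\mapsto z$ identifies the bounded sequences satisfying $y_{-a}=\bar y_a$
with $G^{r,\theta}$. On the torus,
$\bar z_n=\epsilon e^{-rn^\theta}e^{\ii\varphi_n}(1+O(\epsilon^2))$ uniformly
in $n$. This proves (1) and (2).

\emph{Linear stability.} Write a variation of $y$ as
$(e^{\ii\varphi_a}h_a)_a$, with $h$ locally bounded in $\ell^\infty$. The
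variational equation is $-\ii\dot h=A(K,\mu)h$. By \eqref{eqs}, the
substitution $h=M(\varphi)p$ turns it into $-\ii\dot p=Tp$. Real variations
correspond to $p=J+\ii\vartheta$, with $J$ real and even and $\vartheta$ real
and odd. Since $T$ is real and $T\vartheta=0$, we obtain $\dot J=0$ and
$\dot\vartheta=TJ$.

The derivative of the embedding in a direction $v\in\ell^\infty$, extended to
an odd sequence, corresponds to $h=\ii Y_vK$, that is, to $p=\ii p_v$. Now
\eqref{pv} holds to all orders, so $\D^2p_v=T^2p_v=0$. Hence $p_v$ is
constant, and it is real and odd. Also
$\|p_v-v\|_{\ell^\infty}\le C\epsilon^2\|v\|_{\ell^\infty}$, so $v\mapsto p_v$
is an automorphism of the space of bounded odd sequences. Thus the tangent
space is $\{J=0\}$, which proves (3).

The estimate \eqref{Vrange} is a consequence of the next lemma.
\end{proof}

The hypothesis on $\lambda_n$ in this lemma holds for the multiplier just
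constructed. It also holds for every $V\in[0,1]^{\N}$, which justifies
Remark~\ref{rem:V}.

\begin{lem}\label{shift}
Suppose that $1/2\le\lambda_n/\Omega_n\le2$ for all $n$. Let a real solution
of \eqref{nlw} satisfy the bounds in Theorem~\ref{main}(1) at all times, and
let each $\bar z_n$ have mean angular velocity $\Omega_n$. If $\epsilon$ is
small, then \eqref{Vrange} holds.
\end{lem}

\begin{proof}
Put $\lambda_{-n}=-\lambda_n$ and
$\tilde y_a=(u_{|a|}-\ii\dot u_{|a|}/\lambda_a)/\alpha_a$. Then $\tilde y_n$
is a positive multiple of $\bar z_n$, we have $C^{-1}\le|\tilde y_a|\le C$,
and
\begin{equation}\label{log}
-\ii\,\frac{\dot{\tilde y}_a}{\tilde y_a}
=\lambda_a+\frac{\Omega_a}{\lambda_a}\sum_{b,c,d}g_{abcd}f_{abcd},\qquad
f_{abcd}=\frac{\tilde y_b\tilde y_c\tilde y_d}{\tilde y_a}.
\end{equation}
The average of the left side over $[0,t]$ tends to $\Omega_a$. By
Lemma~\ref{coef}, $|\Omega_a-\lambda_a|\le C\epsilon^2/|a|$. Consequently the
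bounded function $f=f_{abcd}$ satisfies
\[
-\ii\dot f=(\Omega\cdot\ell+O(\epsilon^2))f,\qquad\ell=e_b+e_c+e_d-e_a .
\]

Take $a=n>0$. If $\ell\ne0$, we integrate this equation and apply
Lemma~\ref{div} with $k=\kappa$. The average of $f$ over $[0,t]$ is then at
most $C\Gamma(\kappa)(\epsilon^2+1/t)$ in modulus. Since
$\Gamma(\kappa)\le CR^\kappa$, these terms together contribute
$O(\epsilon^4/n)$ to the average of \eqref{log} as $t\to\infty$.

If $\ell=0$, then $(b,c,d)$ is a permutation of some $(n,j,-j)$, so
$f=|\tilde y_j|^2$ and $g_{nbcd}>0$. A single term with $j=1$ contributes at
least $C^{-1}\epsilon^2/n$, because $\int_0^\pi\phi_n^2\phi_1^2\ge1/\pi$.

Hence $C^{-1}\epsilon^2\le n(\Omega_n-\lambda_n)\le C\epsilon^2$. Finally
$V_n^0-V_n=(\Omega_n-\lambda_n)(\Omega_n+\lambda_n)$ and
$n\le\Omega_n+\lambda_n\le6n$.
\end{proof}

\section{Measure estimate and the small divisor lemma}\label{sec:tech}

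The first lemma is not needed for Theorem~\ref{main}. It shows that
nonresonant frequencies are typical. This includes frequencies satisfying
\eqref{window}, which one obtains from the intervals $[1/(8n),1/(3n)]$.

\begin{lem}
Let $\xi>0$. Let the $\omega_n$ be independent and uniformly distributed on
subintervals of $[0,1/n]$ of length at least $\xi/n$. Then \eqref{nr1} and
\eqref{nr2} hold outside a set of probability $C(\xi)\gamma^{3/4}$.
\end{lem}

\begin{proof}
Let $j=j(\ell)$ be the largest index with $\ell_j\ne0$. Integrating in
$\omega_j$ alone, we see that $\dist(\omega\cdot\ell+s,\Z)<\delta$ has
probability at most $Cj\delta$, whenever $s$ does not depend on $\omega_j$.
Also
\[
\sum_{\ell\ne0}j(\ell)\prod_n\frac1{1+\ell_n^2n^5}
\le\prod_n\Big(1+2\sum_{l\ge1}\frac n{1+l^2n^5}\Big)<\infty .
\]
So \eqref{nr1} fails with probability at most $C\gamma$.

In \eqref{nr2}, write $\ell=\ell'\pm e_{n_1^*}\pm e_{n_2^*}$, where
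$\ell'\ne0$ and $j=j(\ell')<n_2^*$. The right side $\delta$ of \eqref{nr2}
depends only on $\ell'$. The set
$\{\pm\omega_n\pm\omega_{n'}:n\ge n'>j\}$ does not depend on $\omega_j$, and
it is covered by $C\delta^{-3/4}$ intervals of length $\delta$. To see this,
put $N=\delta^{-1/4}$. The points with $n'>N$ lie in $[-2/N,2/N]$. Those with
$n'\le N$ and $n>N^2$ lie within $N^{-2}$ of at most $2N$ points. At most
$4N^3$ points remain. For given $\ell'$, the probability of failure is
therefore at most
$Cj\delta^{1/4}\le C\gamma^{3/4}j\prod_n(1+(\ell_n')^2n^6)^{-1}$. This is
summable over $\ell'$, as above.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{div}]
Fix $\beta$ with $1/(1+\theta)<\beta<1$. For any integer sequence $l$ and any
$L\ge2$,
\begin{equation}\label{prod}
\sum_n|l_n|n^\theta\le L\quad\Longrightarrow\quad
\sum_n\log(1+l_n^2n^6)\le C(\theta)L^\beta .
\end{equation}
Indeed, each term of the second sum is at most $C(\theta)\log L$, and the
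number $N$ of nonzero terms satisfies
$N^{1+\theta}/2\le\sum_{n\le N}n^\theta\le L$.

We may assume $|\Omega\cdot\ell|<1$. Write $\ell+e_a=e_{b_1}+\dots+e_{b_p}$
without cancellations, with $|b_1|\ge\dots\ge|b_p|$. Then
$|\Omega_a|<1+\sum_i|\Omega_{b_i}|$. Hence $p\ge1$ and, by \eqref{conc},
\[
w_a\le1+w_{b_1}+\theta\sum_{i\ge2}w_{b_i}.
\]
By hypothesis $\sum_iw_{b_i}\le w_a+k$. Adding the two inequalities gives
\[
\sum_{i\ge2}w_{b_i}\le L:=\frac{k+1}{1-\theta}.
\]
The list $n_1^*,n_2^*,\dots$ of $\ell$ is contained, with multiplicities, in
the list $|a|,|b_1|,\dots,|b_p|$. Therefore
\[
\sum_{i\ge3}(n_i^*)^\theta\le L .
\]
Since $|\Omega\cdot\ell|\ge\dist(\omega\cdot\ell,\Z)$, we can use \eqref{nr1}
and \eqref{nr2}. There are three cases.

\emph{Case 1: $|\ell|\ge3$ and $n_3^*<n_2^*$.} Apply \eqref{nr2}, and apply
\eqref{prod} to $\ell$ with its entries at $n_1^*,n_2^*$ removed.

\emph{Case 2: $|\ell|\ge3$ and $n_3^*=n_2^*$.} Here
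$\sum_{i\ge2}(n_i^*)^\theta\le2L$. From $|\Omega\cdot\ell|<1$ and
$n\le\Omega_n\le2n$ we get $n_1^*\le1+2\sum_{i\ge2}n_i^*$, so
$(n_1^*)^\theta\le5L$. Thus $\sum_n|\ell_n|n^\theta\le7L$. Apply \eqref{nr1}
and \eqref{prod}.

\emph{Case 3: $|\ell|\le2$.} The assumption $|\Omega\cdot\ell|<1$ forces
$\ell=\pm(e_n-e_{n'})$ with $n>n'$. Then
$|\Omega\cdot\ell|\ge n-n'-1/n'\ge1/2$, unless $(n,n')=(2,1)$. For that pair,
\eqref{nr1} gives $|\Omega\cdot\ell|\ge\gamma/66$.

In all three cases $|\Omega\cdot\ell|\ge\exp(-C_0k^\beta)$, with $C_0$
depending only on $\theta$ and $\gamma$.
\end{proof}

\end{document}
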